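\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{tikz,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CF}{\widehat{\mathit{CF}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\AZ}{\mathsf{AZ}}

\title[Composition maps via nice diagrams]{Composition maps in Heegaard Floer homology via nice diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

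\begin{document}

\begin{abstract}
We give a short proof of Cohen's theorem \cite{Coh23} that composition of morphisms between bordered Floer modules is the map induced by a pair-of-pants cobordism. Starting from nice diagrams, we list all the rigid holomorphic triangles in one closed Heegaard triple and find that they compute composition exactly. No pairing theorem for triangles is needed.
\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OS04,OS06} assign to a closed, oriented, pointed 3-manifold $Y$ a chain complex $\CF(Y)$ over $\F=\F_2$, and to a cobordism a chain map, both well defined up to homotopy. The bordered theory of Lipshitz--Ozsv\'ath--Thurston \cite{LOT18} extends the first assignment to manifolds with boundary. A surface $F=F(\cZ)$, described by a pointed matched circle $\cZ$, gives a dg-algebra $\cA=\cA(-\cZ)$, and a 3-manifold $Y$ with boundary parametrized by $F$ gives a type-$D$ structure $\CFD(Y)$ over $\cA$. For two such manifolds, the pairing theorem \cite[Theorem 1]{LOT11} recovers the Floer complex of $Y_{ij}=-Y_i\cup_F Y_j$ as the morphism complex
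\[
\Mor^{\cA}(Y_i,Y_j):=\Mor^{\cA}(\CFD(Y_i),\CFD(Y_j)).
\]
It was asserted in \cite[Section 1.5]{LOT11} that composition of morphisms then becomes a cobordism map. Cohen \cite{Coh23} proved this, and his theorem has since been applied in, for example, \cite{GK24,GK26}.

\subsection{Results}
We give a new proof of that theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Coh23}}]\label{thm:main}
Let $Y_1,Y_2,Y_3$ be bordered 3-manifolds with boundary $F$, let $\triangle$ be a triangle with sides $e_1,e_2,e_3$, and let
\[
W=(F\times\triangle)\cup\bigcup_{l=1}^3(Y_l\times e_l)\colon\ Y_{12}\sqcup Y_{23}\to Y_{13}
\]
be the pair-of-pants cobordism. Then the square
\begin{equation}\label{eq:square}
\begin{tikzcd}[ampersand replacement=\&,column sep=1.7cm]
\Mor^{\cA}(Y_1,Y_2)\otimes\Mor^{\cA}(Y_2,Y_3)\arrow[d,"\Phi_{12}\otimes\Phi_{23}"']\arrow[r,"f\otimes g\mapsto g\circ f"] \& \Mor^{\cA}(Y_1,Y_3)\arrow[d,"\Phi_{13}"]\\
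\CF(Y_{12})\otimes\CF(Y_{23})\arrow[r,"\widehat f_W"] \& \CF(Y_{13})
\end{tikzcd}
\end{equation}
commutes up to homotopy. Here $\widehat f_W$ is the map induced by $W$, and the $\Phi_{ij}$ are the homotopy equivalences of the pairing theorem.
\end{theorem}

As in \cite{Coh23}, we glue diagrams for the $Y_l$ to a triple due to Auroux \cite{Aur10}, obtaining a closed Heegaard triple $\cT$, and we use Zemke's theorem \cite{Zem21a} that the triangle map of a closed triple is a cobordism map. The difference lies in how the triangles are counted. Cohen splits the count into four bordered pieces by the pairing theorem for triangles \cite{LOT16}. He then excludes triangles that reach the boundary of Auroux's piece, and treats the other pieces by an energy filtration and a neck-stretching argument. We instead choose the three diagrams to be nice and count in $\cT$ directly.

\begin{theorem}\label{thm:exact}
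Let $\cT$ be built from nice diagrams for $Y_1,Y_2,Y_3$, and let
\[
\widehat G\colon\Mor^{\cA}(Y_1,Y_2)\otimes\Mor^{\cA}(Y_2,Y_3)\to\Mor^{\cA}(Y_1,Y_3)
\]
be the map \eqref{eq:G} defined by its holomorphic triangles. For a suitable almost complex structure, $\widehat G(f\otimes g)=g\circ f$ for all $f$ and $g$.
\end{theorem}

The proof rests on one Gauss--Bonnet inequality. It shows that a rigid triangle in the symmetric product is a tuple of ordinary triangles in the surface, and these are easy to list. We also identify the 4-manifold of $\cT$ by absorbing three collars, which replaces the theory of 4-manifolds from bordered triples in \cite[Section 5]{Coh23}.

Several ideas come from earlier work. Computing Euler measures with angles of $\pi/3$ is due to Auroux \cite[Proposition 3.5]{Aur10}, and Cohen uses it in the same piece of $\cT$. We extend it over the whole closed surface. Counting triangles by means of nice diagrams \cite{SW10} goes back to Lipshitz--Manolescu--Wang \cite{LMW08} and Sarkar \cite{Sar11}, although $\cT$ need not be a nice triple in their sense. Auroux proved that the triangles in his piece give the product of $\cA$. We reprove this, with a linear equation in place of his case analysis (Lemma \ref{lem:collide}). No result of \cite{Coh23} or \cite{Aur10} is assumed.

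\section{Background}\label{sec:background}

\subsection{Morphisms}
Let $F$ have genus $k$. Number the marked points $1,\dots,4k$ along $-\cZ$, starting from the basepoint, and write $p^*$ for the point matched with $p$. A \emph{strand} is a pair $(p,q)$ with $p\le q$, subject to the identification $(p,p)=(p^*,p^*)$. The summand of $\cA$ that acts on $\CFD$ has a basis of \emph{strand diagrams}. These are the sets of $k$ strands whose initial points lie in distinct matched pairs, as do their final points.

We say that two paths $(p,q,r)$ and $(p',q',r')$ \emph{cross twice} if $p-p'$, $q'-q$ and $r-r'$ have the same sign. Suppose that two strand diagrams can be written as $a=\{(p_m,q_m)\}$ and $b=\{(q_m,r_m)\}$, and that no two of the paths $(p_m,q_m,r_m)$ cross twice. Then $ab=\{(p_m,r_m)\}$. In every other case $ab=0$.

Let $\cH_l=(\Sigma_l,\bm\alpha^l,\bm\beta^l)$ be a bordered Heegaard diagram of genus $g_l$ for $Y_l$. The complex $\Mor^{\cA}(Y_i,Y_j)$ has a basis of morphisms $[\bm x,a,\bm y]$, sending the generator $\bm x$ of $\cH_i$ to $a\otimes\bm y$ and all other generators to zero. Here $\bm y$ is a generator of $\cH_j$, and $a$ is a strand diagram that starts on the $\alpha$-arcs unoccupied by $\bm x$ and ends on those unoccupied by $\bm y$. Composition is given by
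\begin{equation}\label{eq:comp}
[\bm y',b,\bm w]\circ[\bm x,a,\bm y]=\begin{cases}[\bm x,ab,\bm w]&\text{if }\bm y=\bm y',\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The pairing theorem}
A bordered diagram is \emph{nice} if each region not containing the basepoint is a disk with at most four corners, including corners on the boundary of the surface. Heegaard moves make any diagram nice, and nice diagrams are admissible, meaning that they have no nonzero nonnegative periodic domain \cite[Chapter 8]{LOT18}.

Write $\overline{\cH}_i$ for $\cH_i$ with the roles of $\bm\alpha^i$ and $\bm\beta^i$ exchanged. Let $\AZ$ be the Auroux--Zarev diagram \cite[Section 4]{LOT11}, whose intersection points are labeled by strands; we draw it in Section \ref{sec:triple}. The following is the pairing theorem for nice diagrams.

\begin{theorem}[{\cite[Theorem 1 and Proposition 4.1]{LOT11}, \cite[Chapter 8]{LOT18}}]\label{thm:pairing}
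The closed diagram $\cH_{ij}=\overline{\cH}_i\cup\AZ\cup\cH_j$ represents $Y_{ij}$, its three pieces representing $-Y_i$, a collar $F\times[0,1]$, and $Y_j$. If $\cH_i$ and $\cH_j$ are nice, then $[\bm x,a,\bm y]\mapsto\bm x\cup a\cup\bm y$ is an isomorphism of chain complexes
\[
\Phi_{ij}\colon\Mor^{\cA}(Y_i,Y_j)\to\CF(\cH_{ij}).
\]
\end{theorem}

In this case $\cH_{ij}$ is nice, and its empty bigons and rectangles give the three terms in the differential of a morphism. Those inside $\AZ$ resolve a crossing of $a$. Those meeting $\cH_j$ postcompose with $\delta^1$, and those meeting $\overline{\cH}_i$ precompose with $\delta^1$.

For arbitrary diagrams $\cH_l'$ one first makes them nice, as in \cite[Chapter 8]{LOT18}. The Heegaard moves induce homotopy equivalences $\varphi_l\colon\CFD(\cH_l')\to\CFD(\cH_l)$, with homotopy inverses $\psi_l$, and the pairing equivalence is
\begin{equation}\label{eq:general}
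f\mapsto\Phi_{ij}(\varphi_j\circ f\circ\psi_i).
\end{equation}

\begin{remark}
The other proof of the pairing theorem, by time dilation, is known to be compatible with Heegaard moves; see \cite[Proposition 5.35]{LOT16} and \cite[Section 2]{Kan22}. It therefore gives the same equivalence up to homotopy. We do not use this.
\end{remark}

\subsection{Triangles and cobordisms}
We take $\triangle$ to be equilateral, with $e_1,e_2,e_3$ in counterclockwise order. Let $\cT=(\Sigma,\bm\gamma_1,\bm\gamma_2,\bm\gamma_3,z)$ be a weakly admissible closed triple of genus $g$. We say that the curves in $\bm\gamma_l$ have \emph{color} $l$, and for $i<j$ we put $\cT_{ij}=(\Sigma,\bm\gamma_j,\bm\gamma_i,z)$. The triangle map
\[
\widehat F_{\cT}\colon\CF(\cT_{12})\otimes\CF(\cT_{23})\to\CF(\cT_{13})
\]
counts holomorphic maps $\triangle\to\Sym^g(\Sigma)$ with Maslov index $\mu=0$ and $n_z=0$ that send $e_l$ to the torus of color $l$. This is the map of \cite[Section 8]{OS04} for $(\bm\alpha,\bm\beta,\bm\gamma)=(\bm\gamma_3,\bm\gamma_2,\bm\gamma_1)$.

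For a class $\phi$ of Whitney $n$-gons, let $\iota(\phi)$ be its intersection number with the fat diagonal and let $e(\phi)$ be the Euler measure of its domain. Recall that $e$ is additive and that a region $R$ with $c$ corners has $e(R)=\chi(R)-c/4$. We use the index formula of Rasmussen, Lipshitz and Sarkar \cite[Theorem 4.1]{Sar11}:
\begin{equation}\label{eq:index}
\mu(\phi)=\iota(\phi)+2e(\phi)-\tfrac12(n-2)g.
\end{equation}

If $U_l$ is the handlebody determined by $\bm\gamma_l$, then $\cT$ defines the cobordism
\[
X=(\Sigma\times\triangle)\cup\bigcup_{l=1}^3(U_l\times e_l).
\]
Both $X$ and $W$ contain the graph $\{z\}\times\Gamma$, where $\Gamma$ joins the center of $\triangle$ to its three vertices. As in \cite{Coh23}, the maps $\widehat f_X$ and $\widehat f_W$ are Zemke's graph cobordism maps for this graph, summed over $\mathrm{Spin}^c$ structures.

\begin{theorem}[Zemke]\label{thm:zemke}\leavevmode
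\begin{enumerate}
\item Graph cobordism maps respect composition, and are the maps of \cite{OS06} when the graph is a path \textup{\cite{Zem15}, \cite[Theorem 1.2]{Zem21b}}.
\item The maps $\widehat f_X$ and $\widehat F_{\cT}$ are homotopic \textup{\cite[Theorem 9.1]{Zem21a}}.
\end{enumerate}
\end{theorem}

Part (2) is stated in \cite{Zem21a} for the minus theory, one $\mathrm{Spin}^c$ structure at a time. The form above follows by setting $U=0$ and summing.

\section{A closed triple}\label{sec:triple}

We first describe Auroux's triple in coordinates. On the $(s,t)$-plane put
\[
\lambda_1=s+\sqrt3\,t,\qquad\lambda_2=-2s,\qquad\lambda_3=s-\sqrt3\,t,
\]
so that $\lambda_1+\lambda_2+\lambda_3=0$. Choose $\epsilon_p=\pm\frac1{100}$ with $\epsilon_{p^*}=-\epsilon_p$, and consider the lines
\[
L^1_p=\{\lambda_1=p\},\qquad L^2_p=\{\lambda_2=-2(p+\epsilon_p)\},\qquad L^3_p=\{\lambda_3=p\}
\]
for $1\le p\le 4k$. No three of them are concurrent.

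Take a large regular hexagon centered at $(2k+\frac12,0)$ with two vertices on the $s$-axis, and let $\Pi$ be its lower half. The lines of color $l$ leave $\Pi$ at right angles through one of its three lower sides. Choose a segment $\sigma_l$ in the interior of that side whose interior contains all the exit points, and call it a \emph{seam}. See Figure \ref{fig:P}.

Let $O_p$ be the closed disk of radius $\frac1{10}$ about $(p,0)$, and let $\widetilde P=\Pi\cup\bigcup_pO_p$. Identify $O_p$ with $O_{p^*}$ by the half-turn exchanging their centers, and write $\pr\colon\widetilde P\to P$ for the quotient map. Equivalently, $P$ is $\Pi$ with the horizontal diameters of matched disks glued together. It is a flat oriented surface of genus $k$ with one boundary component. The half-turn takes $L^l_p$ to $L^l_{p^*}$, so these two lines give a single geodesic arc of color $l$ in $P$, with both ends on $\sigma_l$.

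\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[black!15] (1,0)--(1,-1.732)--(2.5,-0.866)--cycle;
\begin{scope}
\clip (-2.5,0)--(0,-4.33)--(5,-4.33)--(7.5,0)--cycle;
\foreach \p in {1,...,4}{
\draw[red] (\p,0)--++(-30:8);
\draw[blue] (\p,0)--++(-90:8);
\draw[green!50!black] (\p,0)--++(-150:8);}
\end{scope}
\draw (-2.5,0)--(0,-4.33)--(5,-4.33)--(7.5,0)--cycle;
\foreach \p in {1,...,4}{
\draw[line width=2pt] (\p-0.12,0)--(\p+0.12,0);
\node[above] at (\p,0) {$\p$};}
\node at (6.8,-2.5) {$\sigma_1$};
\node at (2.5,-4.7) {$\sigma_2$};
\node at (-1.8,-2.5) {$\sigma_3$};
\end{tikzpicture}
\caption{The surface $P$ for $k=1$, with $T_{114}$ shaded. The thick segments are glued in matched pairs. The shifts $\epsilon_p$ are too small to see.}
\label{fig:P}
\end{figure}

For $i<j$, the lines $L^i_p$ and $L^j_q$ meet in $\widetilde P$ exactly when $p\le q$. They meet in $O_p$ if $p=q$, and outside all the disks if $p<q$. Thus the crossings of colors $i$ and $j$ in $P$ correspond to strands $(p,q)$. The surface $P$ with these two colors and this labeling is the diagram $\AZ$, cut open along its basepoint arc.

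For $p\le q\le r$, let $T_{pqr}\subset\widetilde P$ be the equilateral triangle bounded by $L^1_p$, $L^2_q$ and $L^3_r$. Its sides have colors $1,2,3$ in counterclockwise order, and its vertices are the strands $(p,q)$, $(q,r)$ and $(p,r)$. Its highest point is an end of its vertical side. That point lies within $\frac1{50}$ of $(q,0)$ if $p=q$ or $q=r$, and has $t<-\frac12$ otherwise. It follows that
\begin{equation}\label{eq:disks}
T_{pqr}\cap O_m=\varnothing\quad\text{for }m\ne q.
\end{equation}

\begin{construction}
Let $\cH_1,\cH_2,\cH_3$ be nice. Cap off $P$ with a disk containing a point $z$, and call the closed surface $F$. In the cap, choose disjoint disks $D_l$ that miss $z$ and satisfy $D_l\cap P=\sigma_l$. Form $\Sigma$ from $F$ by replacing each $D_l$ with $\Sigma_l$, so that the point $p$ of $\partial\Sigma_l$ meets $L^l_p$ and the basepoint of $\cH_l$ lies off $\sigma_l$.

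Give the curves $\bm\alpha^l$ color $l$. The $\alpha$-arcs then close up with the arcs of color $l$ in $P$. Replace each circle of $\bm\beta^l$ by two nearby copies, one in each of the other two colors, crossing each other twice away from $\bm\alpha^l$. The two copies enclose two \emph{thin bigons}. This defines a closed triple $\cT$ of genus $g=k+g_1+g_2+g_3$.
\end{construction}

The region containing $z$ includes the part of $\partial P$ off the seams, as well as the basepoint region of each $\cH_l$.

\begin{lemma}\label{lem:admissible}
The triple $\cT$ is weakly admissible.
\end{lemma}

\begin{proof}
Consider a nonnegative triply periodic domain with $n_z=0$. Restricting it to $\Sigma_l$ and collapsing the thin bigons gives a nonnegative periodic domain of $\cH_l$, which must vanish. So on $\Sigma_l$ the domain is a combination of differences of paired thin bigons, and being nonnegative it is zero there. Every curve enters some $\Sigma_l$, so no curve occurs in the boundary of the domain. Hence the domain is zero.
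\end{proof}

Call a corner of a region \emph{ascending} if, as one walks counterclockwise around the region, the color changes there from $1$ to $2$, from $2$ to $3$, or from $3$ to $1$. At each crossing, two opposite quadrants are ascending and the other two are not. In $P$ the ascending quadrants are those of angle $\pi/3$. For each doubled circle in $\Sigma_l$, both thin bigons are ascending at one of the two crossings and neither is at the other. Let $\Theta_l$ be the set of the $g_l$ crossings of the first kind.

Let $\{i,j,l\}=\{1,2,3\}$ with $i<j$. Then $\cT_{ij}$ is the connected sum, in the region of $z$, of $\cH_{ij}$ with the doubled circles in $\Sigma_l$. The latter form a standard diagram for $\#^{g_l}(S^1\times S^2)$. A bigon of $\cT_{ij}$ starts at the corner where the color changes from $i$ to $j$. So $\Theta_3$ and $\Theta_1$ are the top generators of these summands in $\cT_{12}$ and $\cT_{23}$, while $\Theta_2$ is the bottom generator in $\cT_{13}$.

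Suppressing the isomorphisms $\Phi_{ij}$, we define
\begin{equation}\label{eq:G}
\widehat G(f\otimes f')=\text{the coefficient of $\Theta_2$ in }\widehat F_{\cT}\bigl((f\otimes\Theta_3)\otimes(f'\otimes\Theta_1)\bigr).
\end{equation}
By the definitions in \cite{OS06}, this is $\widehat F_{\cT}$ preceded by 1-handle maps and followed by a 3-handle map.

\section{Composition and triangle counts}\label{sec:count}

Throughout this section, fix generators of $\cT_{12}$, $\cT_{23}$ and $\cT_{13}$ containing $\Theta_3$, $\Theta_1$ and $\Theta_2$ respectively. We call their $3g$ points the \emph{vertices}. There are $3g_l$ vertices in $\Sigma_l$, of which $g_l$ form $\Theta_l$, and there are $3k$ in $P$.

\subsection{An index inequality}

\begin{lemma}\label{lem:angles}
If $\phi$ is a class of triangles with these vertices, with nonnegative domain and $n_z(\phi)=0$, then $\mu(\phi)\ge\iota(\phi)$.
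\end{lemma}

\begin{proof}
Assign an angle to every corner of every region as follows. In $P$ use the Euclidean angle. At a crossing of $\bm\alpha^l$ with a copy of $\bm\beta^l$ use $\pi/2$. At a crossing of two copies of a $\beta$-circle use $0$ inside the thin bigons and $\pi$ outside them. At each crossing $v$, the ascending quadrants then have some angle $\vartheta_v$ and the others have angle $\pi-\vartheta_v$. For a region $R$ not containing $z$, put
\[
\kappa(R)=2\pi\chi(R)-\sum_{\text{corners}}(\pi-\text{angle})=2\pi e(R)+\sum_{\text{corners}}\Bigl(\text{angle}-\frac\pi2\Bigr).
\]

We claim that $\kappa(R)\ge0$. Cut $R$ along the seams and give the new corners angle $\pi/2$; this does not change the total of $\kappa$. There are three kinds of pieces.
\begin{itemize}
\item A piece in $P$ is flat with geodesic sides, so $\kappa=0$ by Gauss--Bonnet.
\item A piece in a thin bigon is a disk with angles $(0,0)$, or $(0,\frac\pi2,\frac\pi2)$, or four right angles. Again $\kappa=0$.
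\item Any other piece is a region of some $\cH_l$, possibly with extra corners of angle $\pi$. By niceness it is a disk with at most four right angles, so $\kappa\ge0$.
\end{itemize}
This proves the claim, and so $\kappa(\phi)\ge0$ when $\kappa$ is extended linearly.

At a crossing $v$, the total multiplicity of $\phi$ in the ascending quadrants exceeds that in the other two by $1$ if $v$ is a vertex, and by $0$ otherwise. Therefore
\begin{align*}
0\le\kappa(\phi)&=2\pi e(\phi)+\sum_{\text{vertices }v}\Bigl(\vartheta_v-\frac\pi2\Bigr)\\
&=2\pi e(\phi)-3k\cdot\frac\pi6-(g-k)\cdot\frac\pi2=\pi\Bigl(2e(\phi)-\frac g2\Bigr).
\end{align*}
By \eqref{eq:index}, the last expression is $\pi(\mu(\phi)-\iota(\phi))$.
\end{proof}

Fix a complex structure $\mathfrak j$ on $\Sigma$ that is Euclidean on $P$ outside a small neighborhood of $\partial P$.

\begin{definition}
A \emph{convex triangle} is an orientation-preserving immersion $u\colon\triangle\to\Sigma\setminus\{z\}$ that sends $e_l$ into a curve of color $l$ and covers a single quadrant at each corner, up to reparametrization. By the Riemann mapping theorem it has a unique holomorphic parametrization, which we always use. Two convex triangles $u$ and $u'$ \emph{collide} if $u(w)=u'(w)$ for some $w\in\triangle$.
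\end{definition}

\begin{proposition}\label{prop:count}
For a generic almost complex structure close to $J_0=\Sym^g(\mathfrak j)$, the coefficient of $\widehat F_{\cT}$ at the three fixed generators is the number, modulo $2$, of sets of $g$ convex triangles that have the given vertices and of which no two collide.
\end{proposition}

\begin{proof}
Consider a $J_0$-holomorphic triangle, possibly broken, in a class with $\mu=0$ and $n_z=0$. It has no sphere or disk bubbles, since these would cover $z$. The diagonal is a complex hypersurface disjoint from the three tori, so every component meets it nonnegatively. The total intersection number is at most $0$ by Lemma \ref{lem:angles}. Hence every component misses the diagonal and is a $g$-tuple of holomorphic maps to $\Sigma$.

By Gauss--Bonnet, a nonconstant holomorphic $n$-gon in $\Sigma$ has Euler measure at least $1-n/4$. Equality holds exactly when it is unbranched and covers a single quadrant at each corner. No triangle in $\Sigma$ is constant, because $\cT$ has no triple points. So by \eqref{eq:index}, each strip component has $\mu\ge1$ and the triangle component has $\mu\ge0$. As the total is $0$, there are no strips, and the triangle component consists of $g$ convex triangles, no two of which collide. Conversely, any such set is a $J_0$-holomorphic triangle with $\iota=0$ and $e=g/4$, and hence with $\mu=0$.

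These triangles are regular. Indeed, the linearized operator is the direct sum of the Cauchy--Riemann operators of the $g$ convex triangles $u$, each of index zero. Under $du$, an element of the kernel becomes a holomorphic vector field on the disk that is tangent to the boundary and vanishes at three boundary points. Such a field is zero.

By Lemma \ref{lem:admissible}, only finitely many classes have nonnegative domain. In those of index zero the $J_0$-moduli spaces are regular and contain no broken curves. Gromov compactness and the implicit function theorem now give the same count for all nearby almost complex structures.
\end{proof}

\subsection{The convex triangles}
A point $x\in\bm\alpha^l\cap\bm\beta^l$ determines a short segment of $\bm\alpha^l$ across a thin bigon. This segment cuts off a convex triangle whose vertices are a point of $\Theta_l$ and the two copies of $x$. We call it the \emph{thin triangle} of $x$.

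\begin{lemma}\label{lem:list}
In a set of $g$ convex triangles with the given vertices, $g_l$ are thin triangles in $\Sigma_l$ for each $l$, and the other $k$ have the form $\pr(T_{pqr})$.
\end{lemma}

\begin{proof}
Suppose first that $u$ has a corner at a point of $\Theta_l$. The corner is ascending, so it lies in a thin bigon $E$. The curves $\bm\alpha^l$ cut $E$ into a row of regions $E_1,\dots,E_n$, starting from that corner. Since $u$ is an immersion, the preimages of the curves divide $\triangle$ into tiles, and the tile at the corner is a copy of $E_1$ with both $\beta$-edges on $\partial\triangle$.

Suppose we have found a row of tiles $E_1,\dots,E_m$ with their $\beta$-edges on $\partial\triangle$. If the far edge of $E_m$ lies on $\partial\triangle$, then these tiles fill $\triangle$ and $u$ is thin. Otherwise that edge is interior. Its ends are not corners of $\triangle$, since a corner covers only one quadrant. So the next tile is a copy of $E_{m+1}$, again with its $\beta$-edges on $\partial\triangle$. We cannot reach $E_n$, because two sides of $\triangle$ meet only once. Thus $u$ is thin.

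The $g_l$ thin triangles found in this way use all $3g_l$ vertices in $\Sigma_l$. So each of the $k$ remaining triangles $u$ has all its corners in $P$, and its sides lie on the closed-up arcs. In $\Sigma_l$, its multiplicity can therefore change only across $\bm\alpha^l$. But $\Sigma_l\setminus\bm\alpha^l$ is connected and meets the region of $z$, so this multiplicity is zero. Hence $u$ lies in the interior of $P$. With the pulled-back metric, $\triangle$ is flat with geodesic sides and angles $\pi/3$, so it is a Euclidean equilateral triangle.

The side of color $2$ runs from a strand $(p,q)$ to a strand $(q',r)$, where $q'\in\{q,q^*\}$. If $p=q$ or $q'=r$, we can rename that strand so that $q'=q$. Suppose instead that $p<q$, $q'<r$ and $q'=q^*$. Then the side crosses the glued diameter of $O_q$ at right angles, at distance more than $\frac12$ from both of its own ends. The perpendicular to the side at that point stays in the equilateral triangle for a distance greater than $\sqrt3/2$. Its image runs along the diameter, which has length $\frac15$ and ends on $\partial P$. This is impossible, since $u$ misses $\partial P$.

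So we may take $q'=q$, and then $u$ and $\pr(T_{pqr})$ have the same oriented side of color $2$. An orientation-preserving local isometry of an equilateral triangle is determined by its restriction to one side. Therefore $u=\pr(T_{pqr})$.
\end{proof}

The triple $(p,q,r)$ is determined by the triangle, except that $(p,p,p)$ and $(p^*,p^*,p^*)$ give the same one.

\begin{lemma}\label{lem:collide}
Suppose that no curve contains a side of both $\pr(T_{pqr})$ and $\pr(T_{p'q'r'})$. Then these triangles collide if and only if the paths $(p,q,r)$ and $(p',q',r')$ cross twice.
\end{lemma}

\begin{proof}
Give $\triangle$ barycentric coordinates $w=(w_1,w_2,w_3)$ with $e_l=\{w_l=0\}$, and put $(h_1,h_2,h_3)=(p,-2(q+\epsilon_q),r)$. The holomorphic parametrization of $T_{pqr}$ is the similarity $u$ given by
\[
\lambda_l(u(w))=h_l-(h_1+h_2+h_3)\,w_l,\qquad l=1,2,3.
\]
Define $h_l'$ and $u'$ in the same way, and put $d_l=h_l-h_l'$. Since $q'\notin\{q,q^*\}$, \eqref{eq:disks} shows that the triangles collide in $P$ exactly when $u(w)=u'(w)$ for some $w$. This equation reads
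\[
d_l=(d_1+d_2+d_3)\,w_l,\qquad l=1,2,3.
\]
The $d_l$ are nonzero, so it has a solution in $\triangle$ exactly when they all have the same sign. Their signs are those of $p-p'$, $q'-q$ and $r-r'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We compute the coefficient of $[\bm x',c,\bm w']$ in
\[
\widehat G\bigl([\bm x,a,\bm y]\otimes[\bm y',b,\bm w]\bigr)
\]
using Proposition \ref{prop:count} and Lemma \ref{lem:list}. The required thin triangles exist exactly when $\bm x=\bm x'$, $\bm y=\bm y'$ and $\bm w=\bm w'$. They are then unique, and they are disjoint from one another and from $P$.

The required triangles in $P$ exist exactly when we can write $a=\{(p_m,q_m)\}$, $b=\{(q_m,r_m)\}$ and $c=\{(p_m,r_m)\}$. They are then unique as well. By Lemma \ref{lem:collide}, no two of them collide if and only if no two of the paths $(p_m,q_m,r_m)$ cross twice. These conditions together say that $ab=c$. So $\widehat G$ is given by \eqref{eq:comp}.
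\end{proof}

\section{The 4-manifold of the triple}\label{sec:topology}

The disk $D_l$ and the arcs of color $l$ identify $F$ with $F(\cZ)$. The three identifications are isotopic: rotate the lines about the points where they cross the $s$-axis, keeping them parallel, while sliding the disk along the lower sides of $\Pi$. We use them to parametrize the boundaries $\partial Y_l$.

The Heegaard surface $\Sigma_l$ then divides $Y_l$ into two handlebodies $V_l$ and $B_l$, with
\[
\partial V_l=\Sigma_l\cup(F\setminus D_l),\qquad\partial B_l=\Sigma_l\cup D_l.
\]
The $\alpha$-circles and the closed-up $\alpha$-arcs bound disks in $V_l$, and the $\beta$-circles bound disks in $B_l$. So for $\{i,j,l\}=\{1,2,3\}$, the handlebody of color $l$ is
\[
U_l=V_l\cup_{D_i}B_i\cup_{D_j}B_j.
\]

\begin{proposition}\label{prop:topology}
Let $X^+$ be obtained from $X$ by adding the 1-handles that create the extra $S^1\times S^2$ summands of $\cT_{12}$ and $\cT_{23}$, and the 3-handles that remove those of $\cT_{13}$. There is a diffeomorphism $X^+\cong W$ that preserves the graph and restricts on each end to the identification of Theorem \ref{thm:pairing}.
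\end{proposition}

\begin{proof}
Truncate the vertices of $\triangle$, which only adds collars to $X$ and $W$. Let $c_l$ be the new side opposite $e_l$, so that the end of $X$ over $c_l$ is the manifold of $\cT_{ij}$. Its extra summands make up the subset $(\Sigma_l\times c_l)\cup(B_l\times\partial c_l)$. The handlebody $B_l$ is a collar on $\Sigma_l$ with $g_l$ two-handles attached along $\bm\beta^l$. So gluing $B_l\times c_l$ to $X$ along this subset attaches the $g_l$ three-handles that remove the summands. At an incoming end, these are the 1-handles turned upside down. Thus
\[
X^+=X\cup\bigcup_l(B_l\times c_l).
\]

Put $S=F\setminus(D_1\cup D_2\cup D_3)$. Both $X^+$ and $W$ contain
\[
K=(S\times\triangle)\cup\bigcup_l(V_l\times e_l),
\]
and $K$ contains the graph. In each of them, the rest consists of three disjoint pieces, indexed by $l$. To compare the $l$th pieces, identify $\triangle$ with $[0,1]\times[0,1]$ so that $e_l=\{1\}\times[0,1]$ and $e_i\cup c_l\cup e_j=\{0\}\times[0,1]$. The piece of $X^+$ is then $Q_l\times[0,1]$ and the piece of $W$ is $Q_l'\times[0,1]$, where
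\[
Q_l=(B_l\times\{0\})\cup(\Sigma_l\times[0,1]),\qquad Q_l'=(D_l\times[0,1])\cup(B_l\times\{1\}).
\]
Each of $Q_l$ and $Q_l'$ is $B_l$ with a collar added to part of its boundary, and both have boundary
\[
(D_l\times\{0\})\cup(\partial D_l\times[0,1])\cup(\Sigma_l\times\{1\}).
\]
Absorbing the collars gives a diffeomorphism $Q_l\to Q_l'$ that is the identity on the boundary. The two pieces are attached to $K$ along the same subset of $\partial Q_l\times[0,1]$, by the same map. So these diffeomorphisms, multiplied by $[0,1]$, extend by the identity of $K$ to a diffeomorphism $X^+\to W$.

Over $c_l$ this map fixes $V_i$, $V_j$ and the middle piece $(S\cup D_l)\times c_l$, and changes $B_i$ and $B_j$ only by collars. This is the identification of the manifold of $\cH_{ij}$ with $-Y_i\cup(F\times c_l)\cup Y_j$.
\end{proof}

\section{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
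Suppose first that the three diagrams are nice. By Proposition \ref{prop:topology} and Theorem \ref{thm:zemke}(1), $\widehat f_W$ is homotopic to the composite of the 1-handle maps, $\widehat f_X$, and the 3-handle map. By Theorem \ref{thm:zemke}(2) we may replace $\widehat f_X$ with $\widehat F_{\cT}$. The composite is then $\widehat G$, which equals composition by Theorem \ref{thm:exact}.

For arbitrary diagrams the vertical maps of \eqref{eq:square} are given by \eqref{eq:general}. Choose $h$ with $dh=\psi_2\circ\varphi_2+\mathrm{id}$. Then $f\otimes g\mapsto\varphi_3\circ g\circ h\circ f\circ\psi_1$ is a homotopy between the maps that send $f\otimes g$ to
\[
(\varphi_3\circ g\circ\psi_2)\circ(\varphi_2\circ f\circ\psi_1)\qquad\text{and}\qquad\varphi_3\circ(g\circ f)\circ\psi_1.
\]
So the general case follows from the nice one.
\end{proof}

Passing to homology identifies the Yoneda product on the $\mathrm{Ext}$ groups of the modules $\CFD(Y_l)$ with the map that $W$ induces on $\widehat{\mathit{HF}}$, which is the assertion of \cite[Section 1.5]{LOT11}.

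\end{document}
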